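# Recognizing Euclidean $k$NN-Graphs Is $\exists\mathbb R$-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A directed graph with all out-degrees equal to $k$ is $k$NN-realizable in $\mathbb R^d$ if its vertices can be placed so that the out-neighbors of each vertex are exactly its $k$ nearest neighbors. Schibler, Suri and Xue [SoCG 2025] decide this property in linear time for $d=1$, and give an approximation scheme for fixed $d\ge 2$. We determine the complexity of the exact problem in the following cases.

- In the plane, deciding $k$NN-realizability is $\exists\mathbb R$-complete for every fixed $k\ge2$. Moreover, some realizable graphs on $n$ vertices need $2^{n^{\Omega(1)}}$ bits in every rational realization.
- For every fixed $d\ge3$ and $k\ge 2d$, deciding $k$NN-realizability in $\mathbb R^d$ is $\exists\mathbb R$-complete.

## 1 Introduction

Given finitely many points in $\mathbb R^d$, draw an edge from every point to each of its $k$ nearest neighbors. A directed graph that arises in this way is *$k$NN-realizable* in $\mathbb R^d$. Schibler, Suri and Xue [18] asked whether such graphs can be recognized efficiently, and whether the points can be reconstructed efficiently. They answered both questions positively on the line. In any fixed higher dimension, they showed how to realize a $1-\varepsilon$ fraction of the edges of a realizable graph. This paper is about the exact problem in dimension at least two.

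Inverse problems of this kind have been studied for many proximity graphs. Monma and Suri [15] realize every tree of maximum degree five as a Euclidean minimum spanning tree. Bose, Lenhart and Liotta [3] characterize the trees that are Gabriel or relative neighborhood graphs, and Aichholzer et al. [2] characterize large classes of farthest-neighbor graphs. For nearest neighbors with $k=1$, Eades and Whitesides [5] proved that several versions of the planar problem are NP-hard. Kitching and Whitesides [10] extended this to mutual nearest neighbors in $\mathbb R^3$. The compendium [17] lists the exact complexity of nearest-neighbor realization as open.

The natural upper bound is $\exists\mathbb R$, the class of problems that reduce in polynomial time to the solvability of polynomial equations and inequalities over the reals. It contains NP and is contained in PSPACE [4]. Several relatives of our problem are complete for this class, including the recognition of unit disk graphs [8, 12] and of Euclidean preferences [16]. Those reductions use graphs of unbounded degree or rankings of unbounded length. The closest earlier result is due to Lubiw and Schaefer [11], who prove $\exists\mathbb R$-completeness for penny graphs. Connected penny graphs are the connected mutual nearest-neighbor graphs when ties are allowed. They have bounded degree, but all their edges have exactly the same length, and the reduction depends on these equations.

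A $k$NN-graph provides neither large degrees nor equations. Its degrees are bounded in terms of $k$ and $d$, and all its constraints are strict inequalities.

### 1.1 Main results

1. For every fixed $k\ge2$, $k$NN-realizability in $\mathbb R^2$ is $\exists\mathbb R$-complete, so it is not in NP unless $\mathrm{NP}=\exists\mathbb R$. Realizations may need $2^{n^{\Omega(1)}}$ bits, so, unconditionally, no polynomial-time algorithm can always write one down in binary (Theorem 10).
2. For every fixed $d\ge3$ and $k\ge2d$, $k$NN-realizability in $\mathbb R^d$ is $\exists\mathbb R$-complete (Theorem 13).

The planar proof simulates a linkage whose bars are only approximately equal. Its main new step is to bound the error in the bar lengths by one of the linkage's own variables. The linkage then checks that this variable is negligible.

Several ingredients are borrowed. Transporting angles by parallelograms goes back to Kempe [9]. Noncrossing linkages are used for $\exists\mathbb R$-hardness in [1, 11]. Extracting multiplication from the Taylor expansion of a curved constraint is the approach of Miltzow and Schmiermann [13]. The gadget of Section 3 is a version of the "double banana" of rigidity theory.

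### 1.2 Basic definitions

We identify vertices with their points and write $|uv|$ for Euclidean distance. An edge $u\to v$ is *mutual* if $v\to u$ is also an edge, and *one-way* otherwise. A graph is *$k$-regular* if all out-degrees are $k$. As in [18], a *$k$NN-realization* of such a graph is an injective placement in which every vertex is strictly closer to each of its out-neighbors than to each of the remaining vertices. Deciding whether one exists is clearly in $\exists\mathbb R$.

A *ball realization* of an arbitrary directed graph consists of distinct points and radii $r(v)>0$ such that, for $u\ne v$, we have $u\to v$ if and only if $|uv|\le r(u)$. A $k$NN-realization is a ball realization, with $r(v)$ the distance to the $k$th nearest neighbor. Ball realizations restrict to induced subgraphs, and they satisfy
$$r(v)<|uv|\le r(u)\qquad\text{for every one-way edge }u\to v. \tag{1}$$

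A *cord* is a directed path of one-way edges. We think of a cord as running *against* its edges, so that radii increase along it.

To bound radii from above, we use a variant of the usual packing bound on in-degrees (see, e.g., [6]).

**Lemma 1.** *For every $d$ there is a number $J$ with the following property. Consider a ball realization in $\mathbb R^d$ and pairwise non-adjacent vertices $o,h_1,\dots,h_J$. If every $h_i$ has an out-neighbor within distance $D$ of $o$, then $r(h_j)<4D$ for some $j$.*

*Proof.* The distances $s_i=|oh_i|$ satisfy $r(h_i)<s_i\le r(h_i)+D$. For $J$ large, two of the vertices have $\cos\angle h_ioh_j\ge 3/4$. Say $s_i\ge s_j$. Then
$$|h_ih_j|^2\le s_i^2-s_is_j/2\le(s_i-s_j/4)^2.$$
Since $|h_ih_j|>r(h_i)\ge s_i-D$, we get $r(h_j)<s_j<4D$. ∎

Both reductions start from the same problem. A set $\mathcal T\subseteq[m]^3$ is *solvable* if there are points $(\xi_i,\zeta_i)$, $i\in[m]$, such that
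$$\Delta_{ijl}:=(\xi_j-\xi_i)(\zeta_l-\zeta_i)-(\xi_l-\xi_i)(\zeta_j-\zeta_i)>0\qquad\text{for all }(i,j,l)\in\mathcal T.$$
By translating and scaling, we can make the coordinates of a solution positive and arbitrarily small. The realizability problem for simple order types is a special case, which gives the following.

**Theorem 2** (Mnëv [14], Shor [19]). *Deciding whether $\mathcal T$ is solvable is $\exists\mathbb R$-complete.*

## 2 $k$NN-realization in $\mathbb R^2$

The reduction has two steps. Section 2.1 turns $\mathcal T$ into a system of inequalities between small angles $x_0,\dots,x_s$. The system tolerates errors that are small compared with $x_1$. Section 2.2 builds a graph that contains many copies of a linkage for this system. Section 2.3 realizes the graph when $\mathcal T$ is solvable. Section 2.4 shows that in every realization, the errors in one of the copies are small compared with that copy's value of $x_1$.

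### 2.1 Encoding orientations by angles

Our linkage computes two analytic functions. Let $\psi(z)=\arccos\big(\sqrt3\sin(\frac\pi6+\frac z2)\big)-\frac\pi6$. Expanding the equation $\cos(\frac\pi6+\psi)=\sqrt3\sin(\frac\pi6+\frac z2)$ gives $\psi(z)=-\frac32z-\sqrt3z^2+O(z^3)$. Define
$$\begin{aligned}
f(\alpha,\beta)&=\tfrac{\alpha+\beta}2-\psi(\alpha-\beta)=2\alpha-\beta+\sqrt3(\alpha-\beta)^2+O(|\alpha-\beta|^3),\\
g(\alpha,\beta)&=\tfrac{\alpha+\beta}2+\psi(\alpha-\beta)=2\beta-\alpha-\sqrt3(\alpha-\beta)^2+O(|\alpha-\beta|^3).
\end{aligned}$$

Put $s=2m+1$. A *term* is an expression built from $x_0,\dots,x_s$ using $f$ and $g$. The variable $x_0$ will always have the value $0$, and we write $0$ for it inside terms.

**Lemma 3.** *One can compute in polynomial time a system $\Sigma$ of strict inequalities between terms of constant size, including $x_0<x_1<\dots<x_s$, with the following properties.*

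1. *If $\mathcal T$ is solvable, then $\Sigma$ has arbitrarily small solutions with $x_0=0$.*
2. *Let $\gamma>0$ be a sufficiently small absolute constant. Suppose that $x_0=0$, $x_1>0$, all $|x_i|\le\gamma$, and every inequality of $\Sigma$ holds up to an additive error $x_1/(2s)$. Put $\mu=x_s$. Then $\mu>0$ and $0\le x_i\le2\mu$ for all $i$. The points*
$$\xi_i=x_{2i}-x_{2i-1},\qquad \zeta_i=x_{2i+1}-x_{2i} \tag{2}$$
*satisfy $\Delta_{ijl}\ge\mu^3$ for all $(i,j,l)\in\mathcal T$.*

*Proof.* Substituting the expansions of $f$ and $g$ gives
$$\begin{aligned}
\mathsf{sub}(x,y)&:=f(x,f(y,0))&&=2(x-y)+O(x^2+y^2),\\
\mathsf{add}(x,y)&:=\mathsf{sub}(x,f(0,y))&&=2(x+y)+O(x^2+y^2),\\
\mathsf{sq}(x)&:=f(x,g(0,x))&&=2\sqrt3\,x^2+O(|x|^3),\\
\mathsf{mul}(x,y)&:=\mathsf{sub}\big(\mathsf{sq}(\mathsf{add}(x,y)),\mathsf{sq}(\mathsf{sub}(x,y))\big)&&=64\sqrt3\,xy+O(|x|^3+|y|^3).
\end{aligned}$$
Also, $\tilde x:=f(0,g(x,0))=x+2\sqrt3x^2+O(|x|^3)$. Since $\mathsf{sq}$ is analytic, $\mathsf{sq}(\tilde x)-\mathsf{sq}(x)=24x^3+O(x^4)$. Hence
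$$\mathsf{cube}(x):=\mathsf{sub}(\mathsf{sq}(\tilde x),\mathsf{sq}(x))=48x^3+O(x^4).$$
Applying $y\mapsto f(y,0)$ to this term $b$ times gives a term $P(x)=48\cdot2^bx^3+O(x^4)$. We choose the constant $b$ below.

Substitute (2) into the definition of $\Delta_{ijl}$, and replace every subtraction by $\mathsf{sub}$ and every product by $\mathsf{mul}$. Call the resulting term $D_{ijl}$. There is an absolute constant $C$ such that, for small $\mu$ and $|x_0|,\dots,|x_s|\le2\mu$,
$$|D_{ijl}-2048\sqrt3\,\Delta_{ijl}|\le C\mu^3. \tag{3}$$
Fix $b$ with $47\cdot2^b-49\ge C+2048\sqrt3$. The system $\Sigma$ is
$$x_{i-1}<x_i\ \ (i\in[s]),\qquad x_1<\mathsf{cube}(x_s),\qquad P(x_s)<D_{ijl}\ \ ((i,j,l)\in\mathcal T).$$

For property 1, take a solution of $\mathcal T$ with positive coordinates and scale it by $\tau$. Set $x_1=\tau^4$ and define the other variables by (2). As $\tau\to0$, we have $x_s=\Theta(\tau)$, and every $D_{ijl}$ is positive of order $\tau^2$. So all inequalities eventually hold.

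For property 2, let $\eta=x_1/(2s)$. The inequalities $x_{i-1}\le x_i+\eta$ give $x_1/2\le x_i\le\mu+x_1/2$ for $i\ge1$. Thus $\mu\ge x_1/2$ and $0\le x_i\le2\mu$. For small $\gamma$ we have $x_1\le49\mu^3+\eta$, which implies $\eta\le49\mu^3$. Therefore $D_{ijl}\ge P(\mu)-\eta\ge(47\cdot2^b-49)\mu^3$, and (3) gives $\Delta_{ijl}\ge\mu^3$. ∎

### 2.2 Building the graph

We first build a graph $H$ with out-degrees at most two, and then pad it to a $k$-regular graph $G$.

A *ladder* consists of two cords $L_q\to\dots\to L_0$ and $R_q\to\dots\to R_0$, together with a one-way edge between each $L_i$ and $R_i$, called a *rung*. Inner rungs are directed $R_i\to L_i$. The ladder runs from rung $0$ to rung $q$.

Ladders and cords run from an *output port* of one gadget to an *input port* of another. A port for a ladder is an edge of the gadget, which serves as the first or last rung. A port for a cord is a vertex.

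Each gadget has a *model* drawing with unit edges. In another drawing, the *deviation* of an edge is its counterclockwise rotation from its model direction. A ladder made of rhombi carries a number, namely the common deviation of its rungs.

Let $e(\theta)$ be the unit vector at $\theta$ degrees. The number in brackets after a port is the direction in which the attached ladder or cord extends away from the gadget. A bar denotes reflection in the vertical axis.

**Fork.** The vertices are $L=0$, $R=e(30)$ and $T=e(90)$, with edges $R\to L$ and $T\to L,R$. The input is $LR$ [300]. The outputs are $LT$ [180] and $RT$ [60]. A fork with one unused output is a *turn*.

**Crossing.** The edges are $A\to V$, $B\to V$ and $W\to A,B$. The left and right inputs are $VA$ and $VB$. The left and right outputs are $AW$ and $BW$. There are two types, drawn on the same rhombus:
$$(V,A,W,B)=\begin{cases}(0,\ e(150),\ e(90),\ e(30))&\text{for type }<,\\ (e(150),\ e(90),\ e(30),\ 0)&\text{for type }>.\end{cases}$$
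In both, the upper right, upper left, lower left and lower right sides have port directions 45, 135, 225 and 315.

A crossing exchanges the left and right input values $\alpha$ and $\beta$. Its angle at $V$ is $120^\circ+\alpha-\beta$ for type $<$, and $60^\circ+\alpha-\beta$ for type $>$. For small deviations, its short diagonal therefore exceeds $1$ exactly when $\alpha<\beta$ or $\alpha>\beta$, respectively. A *comparator* is a crossing of type $<$ whose outputs are replaced by a cord output at $W$ [90].

**Gate.** Take the vertices
$$V=e(270),\quad A=e(210),\quad B=e(150),\quad W=e(90),\quad C=A+e(150),$$
$$Q_0=V+e(225),\quad Q_1=A+e(225),\quad Q_2=C+e(225),\quad S_0=Q_1+e(270),\quad S_1=Q_2+e(270),$$
and the edges
$$S_1\to Q_2;\quad Q_1\to Q_2,S_1;\quad S_0\to S_1,Q_1;\quad Q_0\to S_0,Q_1;$$
$$V\to Q_0;\quad A\to V,Q_1;\quad C\to A,Q_2;\quad B\to A,C;\quad W\to B.$$
Add the mirror image, which shares $V$ and $W$. Then $VABW\bar B\bar A$ is a regular hexagon. Finally add $X=W+e(150)$ and $Y=W+e(90)$, with edges $X\to B,W$ and $Y\to X,W$. The left input is $Q_2S_1$ [180], the right input is $\bar Q_2\bar S_1$ [0], and the output is $XY$ [120].

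Suppose that the inputs have small deviations $\alpha,\beta$ and that all edges keep length $1$. The triangles and rhombi pass $\alpha$ to $VA$ and $AB$, and $\beta$ to their mirror images. So $VB$ and $V\bar B$ have length $\sqrt3$ and directions $120^\circ+\alpha$ and $60^\circ+\beta$. The segment from $B$ to $\bar B$ has direction $\frac{\alpha+\beta}2$ and half-length $\sqrt3\sin(\frac\pi6+\frac{\alpha-\beta}2)$. Consequently $BW$ has deviation $g(\alpha,\beta)$, and $\bar BW$ has deviation $f(\alpha,\beta)$. Thus the gate outputs $g$, and its mirror image outputs $f$.

**Clamp.** Let $\Lambda$ be a large constant. Start with a crossing of type $<$ and keep its inputs. For $i\in[\Lambda]$, add
$$A_i=A+e(135)+(i-1)e(90),\qquad W_i=W+e(135)+(i-1)e(90),$$
with edges $A_1\to A$; $W_1\to W,A_1$; $A_{i+1}\to A_i,W_i$; and $W_{i+1}\to W_i,A_{i+1}$. Add the mirror image of this strip of triangles. Connect the two strips by a vertex $Z=W_\Lambda+e(45)$ with $Z\to W_\Lambda,\bar W_\Lambda$. The only output is a cord at $Z$ [90]. The clamp will force its inputs to be close to each other.

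**Join.** This is a single vertex with cord inputs [210] and [330], and a cord output [90].

**Root.** Start with a crossing of type $<$ without inputs, and write $c$ for $V$. Add $\ell=e(210)$, $p=e(270)$ and $h=e(330)$, with edges
$$c\to p,\qquad h\to c,\qquad c\leftrightarrow\ell.$$
There is a cord input at $p$ [270]. The vertex $\ell$ has a cord input [180] and output [250]. The vertex $h$ has a cord input [0] and output [290]. We write $\ell'$ for the out-neighbor of $\ell$ on its input cord.

The *tight pairs* are the short diagonals of all crossings, including those inside other gadgets, and the pairs $A\ell$, $\ell p$, $ph$ and $hB$ of a root. These pairs are non-adjacent and have distance $1$ in the models.

**Observation 4.** *Attach straight ladders and cords with unit edges to the ports of a model. Then:*

1. *Every vertex has at most two out-neighbors. If it has two, they are not collinear with it.*
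2. *The in-neighbors of every vertex $v\ne c$ lie strictly on one side of a line through $v$.*
3. *Non-adjacent vertices that do not form a tight pair have distance more than $1.1$.*

*Proof.* These properties are read off from the coordinates. In item 2, the in-neighbors span at most $150^\circ$, a value attained at $L$ in the fork. For item 3, note that each of the three triangulated groups of a gate (the hexagon with its triangles, and the two groups of $Q_i,S_i$) is an induced subgraph of a unit triangular lattice. So is each strip of a clamp. The closest remaining pairs are the two cord neighbors of $\ell$ or $h$, at distance $2\sin35^\circ>1.14$. The short diagonals of the $75^\circ$ rhombi exceed $1.2$, as does the horizontal gap between the cord at $p$ and the vertices of the two cords beside it. ∎

**Blocks.** A *block* is the following planar circuit, described from bottom to top.

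1. It begins with a root, whose edges $cA$ and $cB$ carry $x_0$ and $x_1$.
2. For $i=2,\dots,s$, the ladder carrying $x_{i-1}$ enters the right input of a crossing of type $>$ with no left input. The edge $VA$ of this crossing carries the new variable $x_i$.
3. Forks copy the variables, and crossings sort the copies into the order needed in the next step. Only copies of different variables are exchanged. With $x_i$ on the left and $x_j$ on the right, we use type $<$ if $i<j$ and type $>$ otherwise.
4. For each inequality of $\Sigma$, two trees of gates evaluate its sides and feed a comparator. For each $i\in[s]$, copies of $x_0$ and $x_i$ feed a clamp.
5. Joins merge the cords of all comparators and clamps into one outgoing cord.

The graph $H$ has blocks numbered $0,\dots,K$, and we index their root vertices accordingly. Cords run from a new initial vertex through $\ell_K,\dots,\ell_0$ to $p_0$. For $j<K$, the outgoing cord of block $j$ runs to $p_{j+1}$. From block $K$, cords run through $h_K,\dots,h_0$. The one-way edges of $H$ form an acyclic graph.

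**Lemma 5.** *In polynomial time, we can insert turns and choose the lengths of all ladders and cords so that $H$ has a* nominal drawing *with the following properties.*

1. *All edges have length $1$, and the gadgets are rotated and translated copies of their models.*
2. *Observation 4 holds throughout $H$, with $1$ in place of $1.1$.*
3. *Every ladder and cord is divided into* segments. *Each segment takes some number of steps in one direction, followed by as many steps in a non-parallel direction.*
4. *Each block, with its share of the cords between blocks, has at most $N$ vertices, and $K=N^3$. Here $N\ge s$ is polynomial in $m$ and exceeds any prescribed constant.*

*Proof.* We first lay out one block in a rectangle. The cords through $\ell$, through the circuit and through $h$ cross its top and bottom sides vertically, at matching positions. Regard gadgets as points. The resulting diagram is planar and has bounded degree, so it has a polygonal drawing on a polynomial grid with the given embedding.

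The port directions of each gadget are distinct and occur in the cyclic order of its ports. After refining the grid, we can therefore reroute every connection so that it starts and ends in the port directions, and otherwise uses multiples of $60^\circ$, turning by at most $60^\circ$ at a time. A ladder at a crossing first turns by $15^\circ$ to become perpendicular to its rungs. Scale the drawing so that all straight pieces have lengths between $S$ and $S^{3/2}$, and disjoint pieces are at least $S$ apart, for a sufficiently large polynomial $S$.

Put the models at their points. Put a turn at each $60^\circ$ corner of a ladder, a rung at each $15^\circ$ corner, and a vertex at each corner of a cord. Each straight piece must now connect two parallel rungs, or two vertices, that differ by some vector $w$. Choose an integer $q$ with $|w|/2<q<|w|/2+2$, and write $w=q\,e(\theta')+q\,e(\theta'')$. This defines the segment. Its two directions differ from that of the piece by $O(S^{-1/2})$, and it stays within $O(S^{3/4})$ of the piece.

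Disjoint pieces thus remain far apart. Pieces with a common end diverge, and near that end the strict inequalities of Observation 4 persist. The graph depends only on the integers $q$, which can be found from approximate coordinates.

Now let $N$ be the number of vertices in the rectangle, and stack $K+1=N^3+1$ copies. Connect the left and middle cords below the stack, and the middle and right cords above it, in the same way. ∎

From now on, deviations are measured against the nominal drawing.

**Padding.** Every vertex $v$ of $H$, except the $c_j$ and $\ell_j$, receives $k-\deg^+_H(v)$ *twins* $v^1,v^2,\dots$. The vertex and its twins all point to one another, and each twin points to the out-neighbors of $v$ in $H$.

The vertices $p_j$ and $\ell'_j$ have out-degree one in $H$, so they have $k-1$ twins each. Let $c_j$ point to the first $k-2$ twins of $p_j$, and let $\ell_j$ point to the first $k-2$ twins of $\ell_j'$. The resulting graph $G$ is $k$-regular and contains $H$ as an induced subgraph.

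### 2.3 Constructing a realization

**Lemma 6.** *If $\mathcal T$ is solvable, then $G$ is $k$NN-realizable in $\mathbb R^2$.*

*Proof.* We make three perturbations, each much smaller than the previous one.

*Opening the tight pairs.* Take a sufficiently small solution of $\Sigma$. Deform each gadget in place, keeping unit edges, so that its ports deviate by the values they carry. To do so, rotate each group of triangles rigidly, shear the rhombi, and find $W$ in a gate and $Z$ in a clamp by intersecting two unit circles. In a root, let $\ell,p,h$ divide the outer angle $240^\circ+x_1$ into four equal parts. Rotate the rungs at the corners of ladders as well.

The end rungs of each segment remain parallel. The equation $w=q\,e(\theta')+q\,e(\theta'')$ remains solvable after a small change of $w$, so the segments can follow. All inequalities of $\Sigma$ hold, so every tight pair now has distance greater than $1$. Thus all edges have length $1$, and all non-adjacent pairs are farther apart.

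*Choosing radii.* Number the vertices of $H$ by $\nu(v)=1,2,\dots$ so that one-way edges point to smaller numbers. Set $r(v)=1+\varepsilon\nu(v)$. In increasing order of $\nu$, move each vertex $v$ to distance exactly $r(v)$ from the heads of its one-way edges. When moving $c_j$, also keep it at distance $1$ from $\ell_j$, which has already been placed.

Each vertex must lie on at most two circles, and these meet transversally by item 1 of Observation 4. So all displacements can be made to tend to zero with $\varepsilon$. For small $\varepsilon$, we obtain a ball realization of $H$.

*Placing twins.* By item 2 of Observation 4, each vertex $v$ with twins has a unit vector $n_v$ such that $\langle n_v,u-v\rangle<0$ for all in-neighbors $u$ of $v$ in $H$. Put $v^i=v+i\omega^{\nu(v)}n_v$, and let $\omega\to0$.

Consider a vertex $u$ of $H$ other than the $c_j$ and $\ell_j$, or a twin of $u$. Its intended out-neighbors are within distance $r(u)+O(\omega^{\nu(u)})$. If $u\to v$ in $H$, then $\nu(v)<\nu(u)$, and so the twins of $v$ are at distance at least $r(u)+\Omega(\omega^{\nu(v)})$. All remaining vertices are farther than $r(u)$ by an amount bounded away from zero. Hence the $k$ nearest neighbors are the intended ones.

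Finally, the nearest vertices to $c_j$ are $\ell_j,p_j,p_j^1,p_j^2,\dots$, in this order. The nearest vertices to $\ell_j$ are $c_j$, then $\ell_j'$, then the twins of $\ell_j'$ in order. ∎

### 2.4 Recovering a solution

Fix any ball realization of $H$. We choose $\gamma$ small, then $\Lambda$ large, and then require $N$ to be large. All hidden constants in this subsection are absolute.

Let $\rho_j=r(p_j)$. By (1), we have $\rho_0<\dots<\rho_K$. Every $r(\ell_j)$ is less than $\rho_0$, and every $r(h_j)$ is greater than $\rho_K$. Define $\delta>0$ by
$$1+\delta=\min_{0\le j<K}\rho_{j+1}/\rho_j.$$

**Lemma 7.** *We have $\delta=O(N^{-3}\log N)$, and $r(h_j)/r(\ell_j)\ge1+K\delta$ for every $j$.*

*Proof.* The second claim follows from $\rho_K/\rho_0\ge(1+\delta)^K$. For the first, apply Lemma 1 to $p_0,h_0,\dots,h_{J-1}$. Each of $c_0,\dots,c_{J-1}$ is joined to $p_0$ by at most $JN$ edges of length at most $\rho_J$. Hence $\rho_K<4JN\rho_J$, and so $(1+\delta)^{K-J}<4JN$. ∎

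Fix a block $j$ that attains the minimum, drop the index from its root vertices, and scale so that $r(p)=1$. Let $M$ be the set of vertices of this block, excluding $\ell$, $h$ and their cords. Every vertex of $M$ lies on a path of one-way edges from $p_{j+1}$ to $p_j$. Its radius is therefore in $[1,1+\delta]$. As $M$ has no mutual edges,
$$\text{all distances in $M$ exceed $1$, and all edges in $M$ have length at most $1+\delta$.} \tag{4}$$

**Lemma 8.** *After an isometry, let $x_i$ be the deviation of the edge on which that variable is created. Then $x_0=0$, all $|x_i|\le\gamma$, and every inequality of $\Sigma$ holds up to an error $O(N\delta)$. In the root, $\angle AcB=120^\circ-x_1\le120^\circ+O(\delta)$.*

*Proof.* Call the triangular and rhombic faces of the nominal drawing of $M$ *cells*. By (4), each triangular cell is within $O(\delta)$ of a unit equilateral triangle.

Consider a quadrilateral cell $PQRS$. Since $|PR|>1$, both $Q$ and $S$ are within $O(\delta)$ of the perpendicular bisector of $PR$. Their signed heights over $PR$ satisfy $y_Q^2-y_S^2=O(\delta)$. Since $|QS|>1$, it follows that $y_Q+y_S=O(\delta)$. So the cell is within $O(\delta)$ of a unit rhombus. As both diagonals exceed $1$, its angles lie between $60^\circ-O(\delta)$ and $120^\circ+O(\delta)$.

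No two edges of $M$ cross, since by (4) one of them would be longer than $\sqrt2$. No further vertex lies on an edge or in a cell, since it would be within distance less than $1$ of a corner. Hence cells with a common edge lie on opposite sides of it.

Call a cell *good* if it has its nominal orientation. A cell that shares an edge with a good cell is then good. Opposite sides of a quadrilateral cell have the same deviation up to $O(\delta)$, as do all sides of a good triangle.

Reflect the plane so that the root cell is good, and rotate it so that $x_0=0$. This gives the claim about $\angle AcB$. All cells in steps 1–3 of the block are connected to the root through common edges, so they are good. Therefore every copy of $x_i$ has deviation $x_i+O(N\delta)$, modulo $2\pi$.

In the clamp for $x_0$ and $x_i$, the two strips are rotated by $x_i$ and $x_0$, up to $O(N\delta)$. Both begin next to $W$ and end next to $Z$. Hence
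$$(\Lambda-1)\cdot2|\sin(x_i/2)|\le4(1+\delta)+O(\Lambda N\delta)\le5.$$
Taking $x_i\in(-\pi,\pi]$ and $\Lambda$ large gives $|x_i|\le\gamma$.

Next consider a gate whose input ladders are good and carry sufficiently small values $\alpha,\beta$. The edges $VA,AB$ have deviation $\alpha+O(\delta)$, and their mirror images have deviation $\beta+O(\delta)$. So, in the coordinates of the model, $V,A,B,\bar A,\bar B$ are near their model positions.

The vertex $W$ is adjacent to $B$ and $\bar B$, so it is near $e(90)$ or near $0$. If $W$ is near $0$, then $X$ is near $e(90)$, because its other possible position is occupied by $A$. If $W$ is near $e(90)$, then $X$ is near its model position or near $0$. In both unintended cases, the pair $\{W,X\}$ is near $\{0,e(90)\}$. Their common neighbor $Y$ is then near $B$ or $\bar B$, contrary to (4).

Thus the triangle $BWX$ is good, and so is the output ladder. Near the model, $W$ depends smoothly on $B,\bar B,|WB|$ and $|W\bar B|$. The output is therefore $g(\alpha,\beta)+O(\delta)$. The mirrored gate likewise gives $f(\alpha,\beta)+O(\delta)$.

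The terms have constant size, so for small $\gamma$ this argument applies to all gates in turn. Each comparator thus receives values $\alpha,\beta$ that differ from its two terms by $O(N\delta)$. Its cell is good and has an angle $120^\circ+\alpha-\beta$, so $\alpha\le\beta+O(\delta)$. ∎

An inverse polynomial error is still far too large for Lemma 3. The root supplies the bound that we need.

**Lemma 9.** *We have $x_1>0$ and $\delta=O(x_1/K)$.*

*Proof.* Let $y=\ell$ if $|c\ell|>10\delta$, and $y=\ell'$ otherwise. The vertex $\ell$ points to both $c$ and $\ell'$, while $|c\ell'|>r(c)>1$. So in either case
$$10\delta<|cy|\le r(\ell)+10\delta<1+10\delta. \tag{5}$$

The five vertices $A,B,p,h,y$ are pairwise non-adjacent. Let $a\in\{A,B,p\}$, so that $1<|ca|\le1+\delta$ and $r(a)\ge1$. Also $1<|ch|\le r(h)$. For $z\in\{A,B,p,y\}$, the law of cosines gives
$$\cos\angle acz\le\frac{|cz|}2+\frac\delta{|cz|}\quad(z\ne a),\qquad
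\cos\angle hcz\le\frac{|ch|^2+|cz|^2-r(h)^2}{2|ch||cz|}\le\frac{|cz|}2. \tag{6}$$
By (5) and convexity, these bounds are at most $\frac12+6\delta$. So any two of the five vertices subtend an angle of at least $60^\circ-O(\delta)$ at $c$.

We also need to know what happens when such an angle is close to $60^\circ$. For $0\le\sigma\le\frac1{10}$, we claim that
$$\begin{aligned}
\angle ach\le60^\circ+\sigma\ &\Longrightarrow\ r(h)\le(1+\delta)/(1-2\sigma),\\
\angle acy\le60^\circ+\sigma\ &\Longrightarrow\ |cy|\ge1-2\sigma-4\delta.
\end{aligned} \tag{7}$$
In both cases the cosine is at least $\frac12-\sigma$. For the first implication we may assume $r(h)\ge|ca|$. The fraction in (6) involving $h$, with $z=a$, is then increasing in $|ch|$, so it is at most $|ca|/(2r(h))$. For the second, $\delta/|cy|<\frac1{10}$ and (6) give $|cy|>\frac35$. Using (6) again gives the stated bound.

Suppose that some $z\in\{p,h,y\}$ lies in the angle $AcB$. This angle is at most $120^\circ+O(\delta)$, so $z$ makes an angle $60^\circ+O(\delta)$ with both $A$ and $B$. By (5) and (7), $|cz|=1+O(\delta)$. Then $z$ is within $O(\delta)$ of the fourth corner $W$ of the root cell. This contradicts $|Wz|>r(W)>1$.

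Hence $p,h,y$ divide the outer angle $240^\circ+x_1$ into four parts. Each part is at most $60^\circ+\sigma$, where $\sigma=|x_1|+O(\delta)$. In the cyclic order around $c$, each of $h$ and $y$ is next to one of $A,B,p$. Now (5), (7) and Lemma 7 give
$$1+K\delta\le\frac{r(h)}{r(\ell)}\le1+O(|x_1|+\delta).$$
For large $K$ this implies $\delta=O(|x_1|/K)$. Finally, $x_1\ge-O(\delta)$ by Lemma 8. If $x_1\le0$, we would get $\delta=O(\delta/K)$, which is impossible because $\delta>0$. ∎

This completes the preparation for the planar theorem.

**Theorem 10.** *For every fixed $k\ge2$, deciding whether a $k$-regular directed graph is $k$NN-realizable in $\mathbb R^2$ is $\exists\mathbb R$-complete. Moreover, for infinitely many $n$, there is a realizable graph on $n$ vertices for which every realization with rational coordinates needs $2^{n^{\Omega(1)}}$ bits.*

*Proof.* The graph $G$ is computed from $\mathcal T$ in polynomial time. If $\mathcal T$ is solvable, then $G$ is realizable by Lemma 6. Conversely, a realization of $G$ gives a ball realization of $H$. By Lemmas 8 and 9, we obtain values with $x_1>0$ that satisfy $\Sigma$ up to an error
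$$O(N\delta)=O(x_1/N^2)\le x_1/(2s).$$
By Lemma 3, $\mathcal T$ is solvable.

For the second claim, we use a theorem of Goodman, Pollack and Sturmfels [7]. For infinitely many $m$, there is a realizable simple order type on $m$ points such that, in every realization, the ratio of the largest to the smallest triangle area is at least $2^{2^{\Omega(m)}}$. Let $\mathcal T$ consist of its counterclockwise triples.

Any realization of $G$ yields points with $\mu^3\le\Delta_{ijl}=O(\mu^2)$. Hence $0<x_1\le2\mu\le2^{-2^{\Omega(m)}}$. The number $\cos^2\angle AcB-\frac14$ is then nonzero and has absolute value $O(x_1)$. If the coordinates are rationals with $b$ bits, this number is a rational with $O(b)$ bits. So $b\ge2^{\Omega(m)}$, while $n$ is polynomial in $m$. ∎

## 3 $k$NN-realization in $\mathbb R^d$ for $d\ge3$

In higher dimensions a rhombus can fold, so ladders no longer carry angles. On the other hand, cords can now pass one another. We therefore store numbers as squared radii and compare them by cords. A single kind of gadget does all the arithmetic. Throughout this section, $d\ge3$ is fixed and $\kappa=\frac{d-1}{2d}$.

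### 3.1 Encoding orientations by radii

Define
$$F(X,Y,S)=\sqrt{X-\kappa S}+\sqrt{Y-\kappa S}.$$
A *positive test* on variables $X,Y,S,Z$ is the inequality $F(X,Y,S)>F(Z,Z,Z)$. A *negative test* is the reverse strict inequality. A *comparison* is a strict inequality between two variables. A solution is *ordered* if $Z<X<S$ and $Z<Y<S$ in every test.

**Lemma 11.** *One can compute in polynomial time a system $\Pi$ of tests and comparisons with the following properties.*

1. *If $\mathcal T$ is solvable, then $\Pi$ has ordered solutions with all values arbitrarily close to $1$.*
2. *If $\Pi$ has a solution with positive values within a factor $1.1$ of one another, then $\mathcal T$ is solvable.*

*Proof.* We first build an intermediate system. Take variables $E$ and $A_i,B_i>E$, and put $\xi_i=A_i-E$, $\zeta_i=B_i-E$ and $w_{ij}=\xi_i+\zeta_j$. Then
$$2\Delta_{ijl}=w_{ij}^2+w_{jl}^2+w_{li}^2-w_{ji}^2-w_{lj}^2-w_{il}^2.$$
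Squaring twice shows that, for positive numbers with $a+b<4E$, the sign of $\sqrt a+\sqrt b-2\sqrt E$ equals the sign of $8E(a+b-2E)-(a-b)^2$.

For each pair $(i,j)$, introduce four variables with
$$a-b>w_{ij},\quad\sqrt a+\sqrt b>2\sqrt E,\qquad 0<a'-b'<w_{ij},\quad\sqrt{a'}+\sqrt{b'}<2\sqrt E.$$
The expressions $U_{ij}=a+b-2E$ and $L_{ij}=a'+b'-2E$ satisfy $L_{ij}<w_{ij}^2/(8E)<U_{ij}$. Both can be arbitrarily close to the middle value. For $(i,j,l)\in\mathcal T$, require
$$U_{ji}+U_{lj}+U_{il}<L_{ij}+L_{jl}+L_{li}.$$
This system has property 2. If $\mathcal T$ is solvable, it has solutions arbitrarily close to the all-ones vector. After rearranging and adding copies of $E$, each of its linear inequalities compares two sums of eight variables.

We now express the system by tests. Let $M(Z,S)=(1-\kappa)Z+\kappa S$. A test with $X=Y$ says that $X>M(Z,S)$, or that $X<M(Z,S)$. Introduce two more variables $\mathsf{lo},\mathsf{hi}$, and define
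$$\mathsf{avg}(a,b)=M\big(M(\mathsf{lo},a),M(b,\mathsf{hi})\big)=\kappa(1-\kappa)(a+b)+(1-\kappa)^2\mathsf{lo}+\kappa^2\mathsf{hi}.$$
A complete binary tree of $\mathsf{avg}$ operations with eight leaves computes an increasing affine function of their sum.

For each linear inequality, build such a tree on both sides. Introduce a variable for every occurrence of $M$. On the smaller side, require it to exceed $M$ of its two children. On the larger side, require it to be less than that value. Then compare the two roots. Since $M$ is increasing, these constraints imply the linear inequality.

Replace each constraint $\sqrt a+\sqrt b>2\sqrt E$ by
$$X<M(a,\mathsf{hi}),\qquad Y<M(b,\mathsf{hi}),\qquad F(X,Y,\mathsf{hi})>F(E,E,E),$$
with new variables $X,Y$. These imply the constraint, because $M(a,\mathsf{hi})-\kappa\,\mathsf{hi}=(1-\kappa)a$. For the opposite constraint, reverse all three inequalities. This defines $\Pi$ and proves property 2.

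For property 1, take a small $\sigma>0$ and set $\mathsf{lo}=1-\kappa^2\sigma$ and $\mathsf{hi}=1+(1-\kappa)^2\sigma$. Then $\mathsf{avg}(1,1)=1$. Choose a solution of the intermediate system that is within $o(\sigma)$ of $1$. All values of $\mathsf{avg}$ are then $1+o(\sigma)$. So every occurrence of $M$ has its first argument smaller than its second, and $E<M(a,\mathsf{hi})<\mathsf{hi}$ for every variable $a$ of the intermediate system. Choosing the new variables sufficiently close to their defining values, on the required sides, gives an ordered solution. ∎

### 3.2 Realizing a test

Let $P=\{p_1,\dots,p_d\}$ be a regular simplex with unit edges, centered at the origin in the hyperplane orthogonal to the basis vector $e_d$. Its vertices have norm $\sqrt\kappa$. Put
$$q_i=-p_i,\qquad Q=\{q_1,\dots,q_d\},\qquad u=\sqrt{1-\kappa}\,e_d,\qquad v=-u.$$
This is the *model* of the gadget. Both $u$ and $v$ are at distance $1$ from all points of $P\cup Q$. We have $|p_iq_j|^2=1-2/d$ for $i\ne j$, whereas $|p_iq_i|$ and $|uv|$ exceed $1$.

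The gadgets for both signs contain the edges
$$p_j\to p_i,\ \ q_j\to q_i\ \ (i<j),\qquad p_i\leftrightarrow q_j\ \ (i\ne j),\qquad p_i\to u,v,\qquad u,v\to q_i.$$
They differ in the following edges and *port conditions*.

| Test | Further edges, for all $i$ | Port conditions |
|---|---|---|
| positive | $u,v\to p_i$ | $r(u)^2<X,\ \ r(v)^2<Y,\ \ r(p_1)^2>S,\ \ r(q_1)^2>Z$ |
| negative | $q_i\to u,v$ | $r(u)^2>X,\ \ r(v)^2>Y,\ \ r(p_d)^2<S,\ \ r(q_d)^2<Z$ |

**Lemma 12.** *The gadget has the following properties.*

1. *If $X,Y,S,Z$ are ordered, satisfy the test and are sufficiently close to $1$, then the gadget has a ball realization satisfying the port conditions. As the values tend to $1$, it tends to the model with unit radii.*
2. *There is $\delta_d>0$ such that, if $X,Y,S,Z>0$ are within a factor $1+\delta_d$ of one another and some ball realization satisfies the port conditions, then the test holds.*

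*Proof.* For property 1, move the four values slightly in the directions required by the port conditions, preserving the test and the order. Call the results $X',Y',S',Z'$, and use them as the squared radii of $u,v,P,Q$. Scale $P$ and $Q$ to have squared edge lengths $S'$ and $Z'$. Keep both simplices orthogonal to $uv$ and centered on it, with $Q$ at the midpoint.

For a positive test, take $|uv|$ slightly larger than $F(Z',Z',Z')$. Then $|uq_i|^2=|vq_i|^2$ is slightly larger than $Z'$. Since $|uv|<F(X',Y',S')$, we can position $P$ so that $|up_i|^2<X'$ and $|vp_i|^2<Y'$.

For a negative test, take $|uv|$ slightly larger than $F(X',Y',S')$. Position $P$ so that $|up_i|^2$ and $|vp_i|^2$ are slightly larger than $X'$ and $Y'$. Since $|uv|<F(Z',Z',Z')$, we have $|uq_i|^2=|vq_i|^2<Z'$.

In both cases, all pairs except those inside $P$ or inside $Q$ now satisfy their conditions strictly. Perturb the two simplices and their radii so that the radii increase with the index, and $|p_ip_j|=r(p_j)$ and $|q_iq_j|=r(q_j)$ for $i<j$. This gives the realization.

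For property 2, we use the identity behind Jung's theorem. If $z=\sum_{i=1}^d\lambda_ia_i$ is a convex combination, then every point $w$ satisfies
$$|wz|^2=\sum_i\lambda_i|wa_i|^2-\sum_{i<j}\lambda_i\lambda_j|a_ia_j|^2. \tag{8}$$
Here $\sum_{i<j}\lambda_i\lambda_j\le\kappa$, with equality at the centroid. Write $R_i=r(q_i)^2$. By (1), $R_i<|q_iq_j|^2\le R_j$ for $i<j$.

*Positive test.* We have $|up_i|^2<X$, $|vp_i|^2<Y$ and $|p_ip_j|^2>S$. Applying (8) at the centroid of $P$ gives $|uv|<F(X,Y,S)$.

By (1), all squared edge lengths of the simplices $Q\cup\{u\}$ and $Q\cup\{v\}$ lie between $Z$ and $\max(X,Y)$. For small $\delta_d$, both simplices are nearly regular. Since $|uv|>r(u)$, their apexes lie on opposite sides of $Q$, and the segment $uv$ meets the convex hull of $Q$ at a point $z=\sum\lambda_iq_i$. Using $|uq_j|^2>R_j>Z$ in (8), we obtain
$$|uz|^2\ge\sum_j\lambda_j\Big(1-\sum_{i<j}\lambda_i\Big)R_j>(1-\kappa)Z.$$
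The same holds for $v$. Hence $F(Z,Z,Z)<|uv|<F(X,Y,S)$.

*Negative test.* Now $P\cup\{u\}$ and $P\cup\{v\}$ are nearly regular, so $uv$ meets the convex hull of $P$. We have $|up_i|^2>X$, $|vp_i|^2>Y$ and $|p_ip_j|^2<S$. Applying (8) at the intersection point gives $|uv|>F(X,Y,S)$.

Let $z$ be the centroid of $Q$. Since $|uq_i|^2\le R_i<Z$,
$$|uz|^2\le\sum_i\Big(\frac1d-\frac{d-i}{d^2}\Big)R_i=\sum_i\frac{i}{d^2}R_i<(1-\kappa)Z.$$
The same holds for $v$. Hence $F(X,Y,S)<|uv|<F(Z,Z,Z)$. ∎

### 3.3 Assembling the graph

**Theorem 13.** *For every fixed $d\ge3$ and $k\ge2d$, deciding whether a $k$-regular directed graph is $k$NN-realizable in $\mathbb R^d$ is $\exists\mathbb R$-complete.*

*Proof.* We may assume that $m$ is large, by adding unused points. Take $m$ disjoint copies of $\Pi$ and new variables $b_0,\dots,b_m$. Add comparisons requiring every variable of copy $j$ to lie between $b_{j-1}$ and $b_j$.

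*The graph $H$.* Represent each variable by a vertex, whose squared radius is its value. Represent each test by its gadget. Enforce every comparison and port condition by a cord that runs from the smaller quantity to the larger one. To keep degrees bounded, the cords arriving at a variable merge in a binary tree, and those leaving it branch from a second binary tree.

Add a cord that runs from a new vertex $o$, through vertices $c_1,\dots,c_J$, to $b_0$. Add vertices $h_1,\dots,h_J$ with one-way edges $h_i\to c_i$, and cords running from $b_m$ to each $h_i$.

All out-degrees in $H$ are at most $2d$. Inside a gadget this follows from the list of edges. A gadget vertex gains an out-edge from a cord only if its port condition is a lower bound, and such a vertex has at most $d+1$ other out-edges.

*The nominal drawing.* Place the gadgets, variables, branch vertices and pairs $c_ih_i$ far apart. Cords leave a gadget in the radial directions of their ports. At the other sites, all edges lie in a plane and meet at angles of at least $90^\circ$. Since $d\ge3$, the cords can follow well-separated polygonal lines of polynomial length, turning by at most $90^\circ$ at each corner. Replace the straight pieces by slightly bent segments of unit edges, as in Lemma 5. All non-adjacent pairs then have distance greater than $1$, and $n=|V(H)|$ is polynomial in $m$.

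Every vertex $w$ has a *private point*: a point at distance $1$ from $w$ and more than $1$ from all other vertices. Outside the gadgets, move from $w$ by a unit vector orthogonal to the nearby cords. For $w$ in a gadget, use the coordinates of the model and take
$$w+0.45\,\frac{w}{|w|}+\sqrt{1-0.45^2}\;\nu,$$
where $\nu=e_d$ for $w\in P\cup Q$, and $\nu$ is any unit vector orthogonal to $e_d$ for $w\in\{u,v\}$.

In the first case, the point has distance $\sqrt\kappa+0.45>1$ from the line through $u,v$, and $w$ is its unique nearest vertex in $P\cup Q$. In the second case, it has distance more than $1$ from the hyperplane of $P\cup Q$. In both cases, its squared distance from every other vertex on a straight radial cord is more than $1$: for the cords not yet excluded, it is at least $0.55^2+1-0.45^2=1.1$. These strict inequalities survive the slight bending of the cords.

*The graph $G$.* For each vertex $w$ of $H$, add a clique of $k+1$ new vertices with mutual edges, and let $w$ point to $k-\deg_H^+(w)$ of them. The resulting graph $G$ is $k$-regular and contains $H$ as an induced subgraph.

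*Suppose that $\mathcal T$ is solvable.* Tests and comparisons are invariant under scaling. By Lemma 11, we can therefore use slightly different multiples of one ordered solution for the $m$ copies, and choose the $b_j$ between them, with all values arbitrarily close to $1$. Realize the gadgets by Lemma 12. Choose the remaining radii close to $1$ and strictly increasing along all cords. This is possible because all comparisons and port conditions are strict.

Give every edge outside the gadgets the radius of its tail as its length. The bent segments absorb these small changes in lengths and endpoints. We obtain a ball realization of $H$ close to the nominal drawing.

The sphere of each vertex $w$ still has a point outside all other balls. Put the clique of $w$ on a very short radial segment through this point, with exactly the out-neighbors of $w$ inside its ball. This is a $k$NN-realization of $G$.

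*Suppose that $G$ is realizable.* Consider the induced ball realization of $H$. Each $c_i$ is within distance $n\,r(b_0)$ of $o$, and $r(h_i)>r(b_m)$ for all $i$. Lemma 1 gives $r(b_m)<4n\,r(b_0)$. So in some copy of $\Pi$, all values are within a factor $(4n)^{2/m}$ of one another. For large $m$, this factor is less than $\min(1.1,1+\delta_d)$. The comparisons of that copy hold by (1), and its tests hold by Lemma 12. By Lemma 11, $\mathcal T$ is solvable. ∎

## 4 Concluding remarks and extensions

Together with the algorithm of [18], Theorem 10 shows that for every $k\ge2$, recognition takes linear time on the line and is $\exists\mathbb R$-complete in the plane. In both of our reductions, only the padding depends on $k$. The results therefore also hold when $k$ is part of the input.

Two ranges are not settled here. The first is $k=1$ with unique nearest neighbors. There, the underlying undirected graph is a forest, while our gadgets need cycles. The second is $d\ge3$ with $2\le k<2d$. Lemma 1 and the argument that finds a copy with nearly equal radii need only out-degree two in every dimension. The main missing ingredient in this range is a test gadget of smaller out-degree.
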